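\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Zq}{\mathbb Z/q\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\title{Affine Copies of General Patterns in Sets of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $P$ be a set of $k\ge3$ integers with diameter $b$, and let $m_P(n)$ be
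the largest number of copies $x+dP$, $d\ne0$, in a set of $n$ integers. We
prove that an interval is asymptotically optimal for almost every pattern:
\[
 m_P(n)=\left(\frac1b+o(1)\right)n^2
\]
for all but a proportion $O(e^{-ck})$ of the $k$-element subsets $P$ of
$\{1,\ldots,N\}$, uniformly in $N$. This follows from an explicit criterion,
which also covers every $P\subset[0,b]$ containing $0,1,b-1,b$. For an
arbitrary pattern we give a variational formula for $\lim m_P(n)/n^2$, and
show that the limit is the reciprocal of a projectively invariant height of
$P$, up to a factor depending only on $k$. For example, it has order
$b^{-1/2}$ when $P=\{0,1,2,b\}$.
\end{abstract}

\section{Introduction}
A \emph{pattern} is a set $P$ of $k\ge3$ integers. For finite
$A\subset\Z$, put
\[
 M_P(A)=\#\{(x,d)\in\Z^2:d\ne0,\ x+dP\subset A\},
\]
and let
\[
 m_P(n)=\max_{|A|=n}M_P(A),
 \qquad
 \gamma_P=\limsup_{n\to\infty}\frac{m_P(n)}{n^2}.
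\]
The function $m_P$ is unchanged when $P$ is translated. It is also
unchanged when $P$ is dilated, since $M_{gP}(A)\le M_P(A)=M_{gP}(gA)$ whenever
$0\in P$ and $g\ge1$. Unless stated otherwise, we therefore take $P$ in
\emph{coprime form}:
\[
 P=\{r_1,\ldots,r_k\},\qquad 0=r_1<\cdots<r_k=b,\qquad
 \gcd(r_2,\ldots,r_k)=1.
\]
We write $\Delta=\prod_{i<j}(r_j-r_i)$, $[n]=\{1,\ldots,n\}$ and
$t_+=\max\{t,0\}$.

\subsection*{Elementary bounds and earlier work}
\begin{proposition}[The interval count and the order bound]
\label{prop:basic}
Every pattern in coprime form satisfies
\begin{equation}\label{eq:window}
 \frac1b\le\gamma_P\le\frac1{k-1}.
\end{equation}
\end{proposition}
\begin{proof}
We have $M_P([n])=2\sum_{d\ge1}(n-bd)_+=n^2/b+O_P(n)$. \'Abrego,
Fern\'andez-Merchant, Katz and Kolesnikov \cite[Theorem~5.1]{AFMKK} showed
that each sign of $d$ contributes at most $n^2/(2k-2)$ copies.
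\end{proof}

The two sides of \eqref{eq:window} agree only for arithmetic progressions.
For these, intervals are known to be optimal
\cite{GreenSisask,AFMKK,BGSZ}. Ganguly asked what happens for other affine
patterns (see \cite{Aaronson}), and the first case, $\{0,1,3\}$, is
Problem~24 in Green's list \cite{Green}.

Work on this question has concentrated on three points. Korsky \cite{Korsky}
proved that $\gamma_{\{0,1,3\}}\le47/122$, and that $\gamma_P\le13/28$ for
every three-point pattern that is not a progression. Aaronson
\cite{Aaronson} proved that $\gamma_P\ge1/12$ when $k=3$, so intervals fail to
be optimal for every three-point pattern with $b>12$. Ran\dj elovi\'c, Shao,
Xu, Zhang and Zhou \cite{RSXZZ} expressed the constant for any
three-variable equation as a supremum of finite-dimensional problems.

Much less is known for $k\ge4$. Laczkovich and Ruzsa \cite{LR} showed that a
pattern of complex numbers can have quadratically many copies exactly when
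its cross-ratios are algebraic. To our knowledge, the literature does not
determine $\gamma_P$ for any integer pattern with $k\ge4$ other than a
progression.

\subsection*{Patterns for which intervals are optimal}
Our main result answers Ganguly's question asymptotically for almost every
pattern. The answer is the opposite of the one for three points.

\begin{theorem}[Almost all patterns]\label{thm:almost-all}
There are absolute constants $C,c>0$ with the following property. If
$N\ge k\ge3$, then all but a proportion $Ce^{-ck}$ of the $k$-element sets
$P\subset[N]$ satisfy
\[
 m_P(n)=\left(\frac1{\diam P}+o(1)\right)n^2\qquad(n\to\infty).
\]
\end{theorem}

There is no restriction on $N$, so the patterns may be arbitrarily sparse.
The theorem comes from a criterion involving at most ten points of $P$.
Call a quadruple $(a_1,a_2,a_3,a_4)$ of distinct positive integers
\emph{admissible} if no three of its entries are congruent modulo a prime and
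$\gcd(a_1,a_2a_3a_4)=1$. One example is $(7,8,9,10)$. Call an endpoint of a
pattern $P$ of diameter $b$ \emph{anchored} if either
\begin{enumerate}
\item[(i)] $P$ has a point at distance $1$ from it, or
\item[(ii)] $P$ has four points whose distances from it are at most
$10^{-4}b$ and form an admissible quadruple.
\end{enumerate}
Either condition forces the differences of $P$ to have greatest common
divisor $1$.

\begin{theorem}[Patterns with anchored endpoints]\label{thm:anchored}
If $P$ has diameter $b$ and both of its endpoints are anchored, then
$m_P(n)=(1/b+o(1))n^2$.
\end{theorem}

For instance, $\gamma_{\{0,1,b-1,b\}}=1/b$ for every $b\ge3$. The criterion
applies to no three-point pattern other than $\{0,1,2\}$, and we make no
claim about $\{0,1,3\}$.

\subsection*{Arbitrary patterns}
The first step is a description of asymptotically optimal sets that holds
for every pattern. For $h_1,\ldots,h_k\ge0$, define
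\[
 W_P(h_1,\ldots,h_k)
 =\area\{(x,d)\in\R^2:|x+r_id|\le h_i/2\text{ for all }i\}.
\]
For $f\colon\Zq\to[0,\infty)$, define
\[
 \Lambda_P(f)=\E\,W_P\bigl(f(\xi+r_1\eta),\ldots,f(\xi+r_k\eta)\bigr).
\]
Here and below, $\xi$ and $\eta$ are independent uniformly random residues.
When $\E f=1$, the number $\Lambda_P(f)$ is the limiting value of
$M_P(A)/|A|^2$ for the sets
\begin{equation}\label{eq:centered}
 A=\{x\in\Z:|x|\le Lf(x\bmod q)/2\},\qquad L\to\infty.
\end{equation}

\begin{theorem}[Centered progressions suffice]\label{thm:formula}
For every pattern in coprime form, $m_P(n)/n^2$ converges, and
\[
 \gamma_P=\sup\{\Lambda_P(f):q\ge1,\ f\colon\Zq\to[0,\infty),\ \E f=1\}.
\]
The supremum may be restricted to powers $q$ of $\Delta$.
\end{theorem}

The case $k=3$ and the construction \eqref{eq:centered} are due to
\cite{RSXZZ}. Their proof uses the abelian arithmetic regularity lemma,
which does not control patterns with four or more points. Our proof needs no
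counting lemma.

We can also determine the order of $\gamma_P$ when intervals are not
optimal. Let $v$ run over $\infty$ and the primes, and let $|\cdot|_v$ be the
usual real or $p$-adic absolute value. A \emph{weight system} assigns to
each $v$ a probability distribution $(w^v_{ij})$ on the two-element subsets
$\{i,j\}$ of $[k]$, in such a way that the marginals
$\theta_i=\sum_{j\ne i}w^v_{ij}$ do not depend on $v$. The \emph{height} of
$P$ is
\begin{equation}\label{eq:height}
 H(P)=\max_w\ \prod_v\prod_{i<j}|r_i-r_j|_v^{\,w^v_{ij}},
\end{equation}
the maximum being over weight systems. Only $\infty$ and the primes dividing
$\Delta$ contribute, so $\log H(P)$ is the value of a finite linear program.
By the product formula, \eqref{eq:height} is unchanged by any rational
M\"obius transformation with no pole in $P$.

\begin{theorem}[The order of magnitude for every pattern]\label{thm:height}
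Every $k$-point pattern satisfies
\[
 \frac1{2^{k+2}k^2H(P)}\le\gamma_P\le\frac1{H(P)}.
\]
\end{theorem}

\begin{corollary}[Four-point patterns]\label{cor:four}
Let $k=4$, and let $R$ be the numerator, in lowest terms, of the cross-ratio
\[
 \frac{(r_3-r_1)(r_4-r_2)}{(r_2-r_1)(r_4-r_3)}.
\]
Then $2^{-10}R^{-1/2}\le\gamma_P\le R^{-1/2}$.
\end{corollary}

For $P=\{0,1,2,b\}$ we have $R\in\{b-1,2b-2\}$. Thus $\gamma_P$ has order
$b^{-1/2}$, and intervals lose a factor of order $\sqrt b$.

\subsection*{Outline of the proofs}
Standard structure theory maps each relevant piece of $A$ to a bounded
weight on a long interval. From the fibers of this map we keep only the fact
that two points determine a copy. A rearrangement inequality for minima of
pairwise products then replaces each residue class by a centered
progression. This proves Theorem~\ref{thm:formula}.

For Theorem~\ref{thm:anchored}, we assign each copy to its endpoint farther
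from the origin. If that endpoint has a neighbor at distance $1$ in the
pattern, the two residues are independent and the sharp bound follows at
once. In general, H\"older's inequality has to replace independence, and it
loses a little. We show that this loss is at most a constant multiple of a
deficit that occurs closer to the origin. The loss arises only on a short
range of positions and the deficit on a long one, so the deficit pays for
it.

The upper bound in Theorem~\ref{thm:height} applies H\"older's inequality at
each $v$. The lower bound turns a solution of the dual linear program into a
set of the form \eqref{eq:centered}.

\section{Auxiliary Estimates}
\subsection{A rearrangement inequality that uses only pairs}
For indicator functions, the next lemma is a planar case of the
Brascamp--Lieb--Luttinger inequality \cite{BLL}. Its proof adapts the device
of trimming the ends of the sets, used for three sets by Riesz \cite{Riesz}
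and by Lev and Pinchasi \cite{LevPinchasi}.

\begin{lemma}[Rearrangement for minima of pairwise products]
\label{lem:rearrange}
Let $P=\{r_1<\cdots<r_k\}\subset\R$ with $k\ge2$. Let
$g_1,\ldots,g_k$ be nonnegative integrable functions on $\R$, and put
$h_i=\int g_i$. Then
\[
 \iint\min_{i<j}\,g_i(x+r_id)\,g_j(x+r_jd)\,\mathrm dx\,\mathrm dd
 \le W_P(h_1,\ldots,h_k).
\]
\end{lemma}
\begin{proof}
For $k=2$, both sides equal $h_1h_2/(r_2-r_1)$. Let $k\ge3$ and argue by
induction. Put $z=x+r_kd$ and $c_i=r_k-r_i>0$ for $i<k$, so that
$x+r_id=z-c_id$.

Let $\sigma(z)$ be the length of the intersection of the $k-1$ intervals
\[
 \{d:|z-c_id|\le h_i/2\},\qquad i<k.
\]
These intersections are the slices of a centrally symmetric convex set.
Hence $\sigma$ is even and nonincreasing in $|z|$. Put $s=\sigma(h_k/2)$ and
$h_i'=h_i-c_is\ge0$. Replacing $h_i$ by $h_i'$ moves both ends of each
interval inward by $s/2$, and so replaces $\sigma$ by $(\sigma-s)_+$. With
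$P'=P\setminus\{r_k\}$, it follows that
\begin{equation}\label{eq:area-recursion}
 W_P(h_1,\ldots,h_k)=\int_{|z|\le h_k/2}\sigma
 =sh_k+\int_\R(\sigma-s)_+
 =sh_k+W_{P'}(h_1',\ldots,h_{k-1}').
\end{equation}

For $i<k$, choose $t_i\in[-\infty,\infty]$ with
$\int_{t_i}^\infty g_i=c_is$, and let $g_i'$ be the restriction of $g_i$ to
$(-\infty,t_i]$. Thus $\int g_i'=h_i'$. For fixed $z$, the sets
$\{d:z-c_id>t_i\}$ are nested, so their union is one of them. If it is the
one with index $i$, bound the integrand there by $g_k(z)g_i(z-c_id)$. Its
integral in $d$ over that set is $sg_k(z)$. The whole region in which
$z-c_id>t_i$ for some $i$ therefore contributes at most $sh_k$.

Outside this region, the integrand is at most
$\min_{i<j<k}g_i'(x+r_id)g_j'(x+r_jd)$. The induction hypothesis and
\eqref{eq:area-recursion} finish the proof.
\end{proof}

\subsection{H\"older's inequality, one prime at a time}
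Different primes may call for different pairs of points. The usual
tensorization argument for inequalities of Brascamp--Lieb type allows this.

\begin{lemma}[H\"older's inequality modulo $q$]\label{lem:holder}
Let $r_1,\ldots,r_k$ be distinct integers. For each prime $p\mid q$, let
$w^p$ be a probability distribution on pairs, and suppose that all of these
have the same marginals $\theta_1,\ldots,\theta_k$. Then nonnegative
functions $g_i$ on $\Zq$ satisfy
\[
 \E\prod_ig_i(\xi+r_i\eta)^{\theta_i}
 \le\prod_{p\mid q}\prod_{i<j}|r_i-r_j|_p^{-w^p_{ij}}
 \cdot\prod_i(\E g_i)^{\theta_i}.
\]
\end{lemma}
\begin{proof}
Suppose first that $q$ is a power of $p$. The homomorphism
$(\xi,\eta)\mapsto(\xi+r_i\eta,\xi+r_j\eta)$ has a kernel of size at most
$|r_i-r_j|_p^{-1}$. Therefore
\[
 \E\,g_i(\xi+r_i\eta)g_j(\xi+r_j\eta)\le|r_i-r_j|_p^{-1}\,\E g_i\,\E g_j.
\]
Write $\prod_ig_i^{\theta_i}=\prod_{i<j}(g_ig_j)^{w^p_{ij}}$ and apply
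H\"older's inequality.

In general, use the Chinese remainder theorem. Fix all coordinates of
$(\xi,\eta)$ except those at one prime, and apply the case just proved. This
produces the factor for that prime and replaces each $g_i$ by its average
over that coordinate. Repeat for the other primes.
\end{proof}

\subsection{Splitting a set into structured pieces}
The points $y_i=x+r_id$ of a copy satisfy
\begin{equation}\label{eq:relation}
 (r_l-r_j)y_i+(r_j-r_i)y_l=(r_l-r_i)y_j\qquad(i<j<l).
\end{equation}
Conversely, since $P$ is in coprime form, every integer solution of these
equations has the form $y_i=x+r_id$ with $x,d\in\Z$.

Let $E(X,Y)$ be the number of solutions of $x+y=x'+y'$ with $x,x'\in X$ and
$y,y'\in Y$. We use the structure theorem of Green and Sisask
\cite[Proposition~3.2]{GreenSisask}. Given $b\ge1$ and
$\delta,\delta'\in(0,1/2)$, there are $K_1=K_1(b,\delta)$ and
$K_2=K_2(b,\delta,\delta')$ such that every $n$-element set $A\subset\Z$ has
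a partition $A_0\cup B_1\cup\cdots\cup B_s$ with
\[
 |B_i|\ge n/K_1,\qquad |B_i-B_i|\le K_2|B_i|,\qquad
 E(\alpha A_0,\beta A)\le\delta n^3,\qquad
 E(\alpha B_i,\beta B_j)\le\delta'n^3
\]
for all $i\ne j$ and $\alpha,\beta\in[b]$. Here $\alpha X$ denotes a dilate.

\begin{lemma}[Most copies lie in one piece]\label{lem:pieces}
For each $\delta\in(0,1/2)$ there is $K=K(P,\delta)$ with the following
property. Every $n$-element set $A\subset\Z$ contains disjoint sets
$B_1,\ldots,B_s$ such that $|B_i|\ge n/K$, $|B_i-B_i|\le K|B_i|$, and
\[
 M_P(A)\le\sum_iM_P(B_i)+2k\sqrt\delta\,n^2.
\]
\end{lemma}
\begin{proof}
Take the partition above with $\delta'=\delta/K_1^4$. Fix two positions of
the pattern and two sets $X,Y\subset A$. Apply \eqref{eq:relation} with any
third position. By Cauchy--Schwarz, at most $(nE(\alpha X,\beta Y))^{1/2}$
copies have their two chosen points in $X$ and $Y$ respectively, for suitable
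$\alpha,\beta\in[b]$. Thus at most $k\sqrt\delta\,n^2$ copies meet $A_0$. Of
the others, at most $kK_1^2\sqrt{\delta'}\,n^2$ have a point outside the
piece containing $y_1$.
\end{proof}

We also use Freiman's theorem, in the following form
\cite[Theorem~1.2]{Bilu}. If $B\subset\Z$ and $|B-B|\le K|B|$, then $B$ is
Freiman isomorphic of order $b$ to a subset of a box
$[L_1]\times\cdots\times[L_\rho]$ with
\begin{equation}\label{eq:freiman}
 \rho\le C,\qquad L_1\cdots L_\rho\le C|B|,\qquad C=C(K,b).
\end{equation}
Such an isomorphism preserves equalities between two sums of $t$ elements
for every $t\le b$. In particular, it preserves \eqref{eq:relation}.

\section{Reduction to Centered Progressions}
Let $\Gamma$ be the supremum of $\Lambda_P(f)$ over nonnegative functions $f$
of mean $1$ whose modulus is a power of $\Delta$.

\subsection{Sets with a small difference set}
\begin{proposition}[The bound for one piece]\label{prop:piece}
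Fix $K$. If $B\subset\Z$, $|B-B|\le K|B|$ and $|B|\to\infty$, then
$M_P(B)\le(\Gamma+o(1))|B|^2$.
\end{proposition}
\begin{proof}
Take a sequence of such sets along which $M_P(B)/|B|^2$ converges. We show
that the limit is at most $\Gamma$.

\smallskip\noindent\emph{Projection to an interval.}
Let $L$ be the longest side of the box in \eqref{eq:freiman}, and let
$\pi\colon B\to[L]$ be the corresponding coordinate. Then
$L\ge|B|^{1/C}\to\infty$. The function $g(u)=L|\pi^{-1}(u)|/|B|$ on $\Z$
satisfies $0\le g\le C$ and $\sum_ug(u)=L$. By \eqref{eq:relation}, $\pi$
sends each copy to a tuple $(x+r_id)_i$ with $x,d\in\Z$. A copy is determined
by its points in any two positions, so
\begin{equation}\label{eq:projected}
 \frac{M_P(B)}{|B|^2}\le\frac1{L^2}\sum_{x,d\in\Z}\psi(x,d),
 \qquad
 \psi(x,d)=\min_{i<j}g(x+r_id)g(x+r_jd).
\end{equation}

\smallskip\noindent\emph{Passage to the limit.}
Let $\Z_\Delta=\prod_{p\mid\Delta}\Z_p$, where $\Z_p$ is the ring of $p$-adic
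integers, with its Haar probability measure. Give $X=\R\times\Z_\Delta$ the
product measure, and embed $\Z$ in $X$ by $\iota(u)=(u/L,u)$. The measures
$L^{-1}\sum_u\delta_{\iota(u)}$ converge to the measure on $X$ when tested
against compactly supported continuous functions. Consider
\[
 \alpha=\frac1L\sum_ug(u)\delta_{\iota(u)},
 \qquad
 \beta=\frac1{L^2}\sum_{x,d}\psi(x,d)\delta_{(\iota(x),\iota(d))}.
\]
These measures have bounded mass and are supported in fixed compact sets, so
they converge weakly along a subsequence. Since $g\le C$ and $\psi\le C^2$,
the limits have bounded, compactly supported densities $G$ on $X$ and $\Psi$
on $X^2$. We have $\int G=1$, and the upper bound in \eqref{eq:projected}
tends to $\int\Psi$.

Fix $i<j$, and define $\ell\colon X^2\to X^2$ by
$\ell(x,d)=(x+r_id,x+r_jd)$. This map is continuous and injective. It
multiplies measure by $r_j-r_i$ on $\R^2$ and by $(r_j-r_i)^{-1}$ on
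$\Z_\Delta^2$. Hence every Borel set has the same measure as its image. The
definition of $\psi$ gives $\ell_*\beta\le\alpha\otimes\alpha$, and this
inequality survives in the limit. Consequently
\begin{equation}\label{eq:pair-density}
 \Psi(x,d)\le\min_{i<j}G(x+r_id)G(x+r_jd)
 \qquad\text{for almost every }(x,d)\in X^2.
\end{equation}

\smallskip\noindent\emph{Rearrangement.}
For $\xi\in\Z_\Delta$, put $f(\xi)=\int_\R G(t,\xi)\,\mathrm dt$. This is a
bounded function of mean $1$. Fix the $\Z_\Delta$-coordinates $(\xi,\eta)$ in
\eqref{eq:pair-density}, and apply Lemma~\ref{lem:rearrange} to the functions
$G(\cdot,\xi+r_i\eta)$. This gives
\[
 \int\Psi\le\iint_{\Z_\Delta^2}
 W_P\bigl(f(\xi+r_1\eta),\ldots,f(\xi+r_k\eta)\bigr)\,\mathrm d\xi\,\mathrm d\eta.
\]
Let $f_m$ be obtained by averaging $f$ over residue classes modulo
$\Delta^m$. Then $f_m\to f$ boundedly and almost everywhere. Each
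$\xi+r_i\eta$ is uniformly distributed, and $W_P$ is continuous. The right
side is therefore $\lim_m\Lambda_P(f_m)\le\Gamma$.
\end{proof}

\subsection{Summing over the pieces}
\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Lemma~\ref{lem:pieces} and Proposition~\ref{prop:piece} give
\[
 M_P(A)\le(\Gamma+o(1))\sum_i|B_i|^2+2k\sqrt\delta\,n^2
 \le\bigl(\Gamma+2k\sqrt\delta+o(1)\bigr)n^2.
\]
Letting $\delta\to0$ shows that $\gamma_P\le\Gamma$.

Conversely, let $f$ have mean $1$ and any modulus $q$. The set $A$ in
\eqref{eq:centered} has $L+O(1)$ elements. Counting lattice points in a
convex polygon shows that the copies in $A$ with
$(x,d)\equiv(\xi,\eta)\pmod q$ number
\[
 \frac{L^2}{q^2}W_P\bigl(f(\xi+r_1\eta),\ldots,f(\xi+r_k\eta)\bigr)+O(L).
\]
The implied constants depend only on $P$ and $f$. Since $m_P$ is
nondecreasing, summing over $(\xi,\eta)$ gives
$\liminf m_P(n)/n^2\ge\Lambda_P(f)$. All the assertions follow.
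\end{proof}

\section{Patterns with Anchored Endpoints}
\subsection{Confining the endpoint to a smaller set}
Fix an admissible quadruple $(a_1,a_2,a_3,a_4)$. For
$U\subset V\subset\Zq$, define
\[
 T(U,V)=\Prob(\xi\in U\text{ and }\xi+a_i\eta\in V\text{ for }i=1,2,3,4).
\]
If $U$ and $V$ have densities $u$ and $v$, we would like to have
$T(U,V)\le uv$. The next lemma bounds any excess by twice the deficit of $V$
itself. It is essential that the bound is linear in the deficit and uniform
in the $a_i$.

\begin{lemma}[The excess is controlled by the deficit]\label{lem:deficit}
With this notation, $T(V,V)\le v^2$ and
\begin{equation}\label{eq:deficit}
 T(U,V)\le uv+2\bigl(v^2-T(V,V)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
For each prime $p$, the four numbers $a_i$ can be split into two pairs whose
differences are not divisible by $p$. Give each of these pairs weight $1/2$.
Lemma~\ref{lem:holder} then shows, for any modulus, that
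\begin{equation}\label{eq:four-holder}
 \E\prod_{i=1}^4g_i(\xi+a_i\eta)^{1/2}\le\prod_{i=1}^4(\E g_i)^{1/2}.
\end{equation}
In particular, $T(V,V)\le v^2$.

Write $q=q_1q_2$, where every prime factor of $q_1$ divides $a_1$ and
$\gcd(q_2,a_1)=1$. By admissibility, $a_j$ and $a_j-a_1$ are units modulo
$q_1$ for $j=2,3,4$.

Condition on $(\xi,\eta)$ modulo $q_2$. Let $u_0$ be the relative density of
$U$ in the class of $\xi$ modulo $q_2$, and let $v_i$ be the relative density
of $V$ in the class of $\xi+a_i\eta$. Let $T_U\le T_V$ be the conditional
probabilities of the events defining $T(U,V)$ and $T(V,V)$. Put
$\Pi=(v_1v_2v_3v_4)^{1/2}$. Then
\begin{equation}\label{eq:three-conditional}
 T_U\le u_0v_2,\qquad T_V\le\Pi,\qquad T_V\le v_1(v_3v_4)^{1/2}.
\end{equation}
The first bound holds because $\xi$ and $\xi+a_2\eta$ are independent modulo
$q_1$. The second is \eqref{eq:four-holder} modulo $q_1$. The third holds
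because, modulo $q_1$, the point $\xi+a_1\eta$ is independent of each of
$\xi+a_3\eta$ and $\xi+a_4\eta$.

We claim that
\begin{equation}\label{eq:conditional}
 T_U+2T_V\le u_0v_1+2\Pi.
\end{equation}
If $v_1\ge v_2$, this follows from the first two bounds. Otherwise put
$z=(v_1/v_2)^{1/2}\in[0,1)$. By \eqref{eq:three-conditional},
\[
 T_U=z^2T_U+(1-z^2)T_U\le u_0v_1+(1-z^2)T_V,
 \qquad T_V\le z\Pi.
\]
Since $(3-z^2)z\le2$, we again obtain \eqref{eq:conditional}.

Now average over $(\xi,\eta)$ modulo $q_2$. As $a_1$ is a unit modulo $q_2$,
we have $\E\,u_0v_1=uv$. By \eqref{eq:four-holder} modulo $q_2$, we have
$\E\,\Pi\le v^2$. This proves \eqref{eq:deficit}.
\end{proof}

\subsection{An inequality in one variable}
For the rest of this section, put $\eps=10^{-4}$ and
$\lambda_0=4\eps=1/2500$. Let $\lambda$ be a random number in
$(0,\lambda_0]$ with
\begin{equation}\label{eq:lambda}
 \Prob(\lambda\le z\lambda_0)=z^2\quad(0\le z\le1),
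 \qquad\text{so that}\qquad
 \E\frac1\lambda=\frac2{\lambda_0}=\frac1{2\eps}.
\end{equation}
In the next lemma, $D$ will be the normalized deficit from
Lemma~\ref{lem:deficit}.

\begin{lemma}[The deficit pays for the excess]\label{lem:one-variable}
Let $u\colon[0,\infty)\to[0,1]$ be nonincreasing, with bounded support and
$u(0)=1$. For every $D\in[0,1]$,
\[
 \E\int_0^\infty
 \min\bigl\{1-D,\ u((1-\lambda)t)^2,\ u(t)+2D\bigr\}\,\mathrm dt
 \le\int_0^\infty u(t)\,\mathrm dt.
\]
\end{lemma}
\begin{proof}
Write $s=(1-\lambda)t$, and let $e(t)$ be the displayed minimum minus $u(t)$.
We always have $e(t)\le2D$, so we may assume $D>0$. Put
$\tau=\sup\{t:u(t)\ge D/2\}$.

We first treat $t>\tau$. Here $u<D/2\le1/2$, and hence
$u^2/(1-\lambda)\le u$. With $\tau'=\tau/(1-\lambda)$, this gives
\[
 \int_{\tau'}^\infty e
 \le\frac1{1-\lambda}\int_\tau^\infty u^2-\int_{\tau'}^\infty u
 \le\int_\tau^{\tau'}u\le\frac D2(\tau'-\tau).
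\]
Using $e\le2D$ on $[\tau,\tau']$, we obtain
\begin{equation}\label{eq:tail}
 \int_\tau^\infty e\le\frac52D(\tau'-\tau)\le3\lambda_0D\tau.
\end{equation}

Now let $t<\tau$. If $u(t)>1-D/2$, then $e(t)\le1-D-u(t)<-D/2$. At every
other such $t$, we have $\min\{u(t),1-u(t)\}\ge D/2$. Put
$d_j=(6/5)^jD/2$ for $j\ge0$, and divide these remaining points into the
intervals
\begin{align*}
 I_j^+&=\{t<\tau:u(t)\ge1/2,\ d_j\le1-u(t)<d_{j+1}\},\\
 I_j^-&=\{t<\tau:u(t)<1/2,\ d_j\le u(t)<d_{j+1}\}.
\end{align*}
If $s,t\in I_j^+$ and $y=1-u(s)\le1/2$, then
\[
 u(s)^2-u(t)\le(1-y)^2-1+\tfrac65y\le-\tfrac3{10}y.
\]
If $s,t\in I_j^-$, then
$u(s)^2-u(t)\le(\frac12-\frac56)u(s)=-u(s)/3$. In either case,
\begin{equation}\label{eq:same-interval}
 e(t)\le-\frac3{10}d_j\le-\left(\frac65\right)^j\frac D7.
\end{equation}

Let $z_j=\min\{1,4(5/6)^{j/2}\}$, and note that $\sum_jz_j<46$. From each
$I_j^\pm$, remove the initial segment of length $z_j\lambda_0\tau$, or the
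whole interval if it is shorter. The removed set has measure at most
$92\lambda_0\tau$. If $t\in I_j^\pm$ was not removed, then $s$ lies in the
same interval whenever $\lambda\le z_j\lambda_0$. By \eqref{eq:lambda} and
\eqref{eq:same-interval},
\[
 \E\,e(t)\le-z_j^2\left(\frac65\right)^j\frac D7+2(1-z_j^2)D\le-\frac D7.
\]
The last step is clear when $z_j=1$. When $z_j<1$, the first term equals
$-16D/7$ and the second is at most $2D$.

Thus $\E\,e\le-D/7$ on $[0,\tau)$ outside the removed set, and $e\le2D$ on
that set. Adding \eqref{eq:tail} gives
\[
 \E\int_0^\infty e
 \le D\tau\left(-\frac17+\frac{15}7\cdot92\lambda_0+3\lambda_0\right)
 \le D\tau\left(-\frac17+\frac{201}{2500}\right)\le0.
 \qedhere
\]
\end{proof}

\subsection{Counting each copy at its outer endpoint}
\begin{proof}[Proof of Theorem~\ref{thm:anchored}]
After a translation, $P$ is in coprime form. By
Proposition~\ref{prop:basic} and Theorem~\ref{thm:formula}, it suffices to
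prove $\Lambda_P(f)\le1/b$ for every $f\colon\Zq\to[0,\infty)$ of mean $1$.

Dilate the polygon defining $W_P$ by $2$, and use the two endpoints $x$ and
$y=x+bd$ as coordinates. This gives
\[
 \Lambda_P(f)=\frac1{4b}\iint
 \Prob\left(\Bigl|x+\frac rb(y-x)\Bigr|\le f(\xi+r\eta)
 \text{ for all }r\in P\right)\mathrm dx\,\mathrm dy.
\]
Let $J_0$ be the integral over $|y|\le x$, and let $J_b$ be the integral over
$|x|\le y$. The integrand is even, so $\Lambda_P(f)=(J_0+J_b)/(2b)$.
Replacing $P$ by $b-P$ and $(\xi,\eta)$ by $(\xi+b\eta,-\eta)$ interchanges
$J_0$ and $J_b$. It is therefore enough to show that $J_0\le1$ when the
endpoint $0$ is anchored.

Let $U_t=\{\xi:f(\xi)\ge t\}$, and let $\mu(t)$ be its density. Since
$\int_0^\infty\mu=1$, we have
\begin{equation}\label{eq:target}
 2\iint_{0<\sigma<x}\mu(x)\mu(\sigma)\,\mathrm d\sigma\,\mathrm dx=1.
\end{equation}
In $J_0$, substitute $\sigma=(x+y)/2\in[0,x]$, so that
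$\mathrm dy=2\,\mathrm d\sigma$. The point indexed by $r$ becomes
$x-(2r/b)(x-\sigma)$.

Suppose first that $1\in P$. As $b\ge2$, the point indexed by $1$ is at least
$\sigma$. The integrand is then at most
$\Prob(\xi\in U_x,\ \xi+\eta\in U_\sigma)=\mu(x)\mu(\sigma)$, and
\eqref{eq:target} gives $J_0\le1$.

Otherwise $P$ contains an admissible quadruple with entries at most $\eps b$.
The four corresponding points are at least $x-2\eps(x-\sigma)$, so
\[
 J_0\le2\int_0^\infty\!\!\int_0^x
 T\bigl(U_x,U_{x-2\eps(x-\sigma)}\bigr)\,\mathrm d\sigma\,\mathrm dx.
\]
We may replace $2\eps$ by the random number $\lambda$. Indeed, fix $x$, and
let $\sigma$ be uniform on $[0,x]$ and independent of $\lambda$. By
\eqref{eq:lambda},
\[
 \Prob\bigl(\lambda(x-\sigma)\le z\bigr)
 \le\min\left\{1,\frac z{2\eps x}\right\}
 =\Prob\bigl(2\eps(x-\sigma)\le z\bigr)\qquad(z\ge0).
\]
Also $T(U_x,U_{x-z})$ is nondecreasing in $z$. Writing $x=\sigma+t$, we
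conclude that
\begin{equation}\label{eq:J-sliced}
 J_0\le2\int_0^\infty\left[\E\int_0^\infty
 T\bigl(U_{\sigma+t},U_{\sigma+(1-\lambda)t}\bigr)\,\mathrm dt\right]
 \mathrm d\sigma.
\end{equation}

Fix $\sigma>0$. If $\mu(\sigma)=0$, the bracket vanishes. Otherwise put
\[
 u(t)=\frac{\mu(\sigma+t)}{\mu(\sigma)},
 \qquad
 D=1-\frac{T(U_\sigma,U_\sigma)}{\mu(\sigma)^2}.
\]
Lemma~\ref{lem:deficit} gives $0\le D\le1$. Since the sets $U_t$ are nested,
the same lemma shows that, for $0\le s\le t$,
\begin{align*}
 T(U_{\sigma+t},U_{\sigma+s})
 &\le\min\bigl\{T(U_\sigma,U_\sigma),\ T(U_{\sigma+s},U_{\sigma+s}),\
 T(U_{\sigma+t},U_\sigma)\bigr\}\\
 &\le\mu(\sigma)^2\min\bigl\{1-D,\ u(s)^2,\ u(t)+2D\bigr\}.
\end{align*}
By Lemma~\ref{lem:one-variable}, the bracket in \eqref{eq:J-sliced} is at
most $\mu(\sigma)\int_\sigma^\infty\mu$. Now \eqref{eq:target} gives
$J_0\le1$.
\end{proof}

\subsection{Random patterns}
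\begin{lemma}[Admissible quadruples have positive density]\label{lem:sieve}
There is an absolute $c_0>0$ such that $[m]^4$ contains at least $c_0m^4$
admissible quadruples for all sufficiently large $m$.
\end{lemma}
\begin{proof}
Let $Q$ be the product of the primes below $100$, and put
$l=\lfloor m/Q\rfloor$. Choose $a_1,\ldots,a_4\in[Ql]$ independently and
uniformly, subject to
\[
 a_1\equiv a_2\equiv1,\qquad a_3\equiv a_4\equiv0\pmod Q.
\]
No prime below $100$ violates admissibility. If $100<p\le m$, then each $a_i$
lies in any given class modulo $p$ with probability at most $1/p+1/l$. A
violation at $p$ is one of seven events: one of the four triples is
congruent, or $p$ divides $a_1$ and one of the other three entries. These
events have total probability at most
\[
 \sum_{100<p\le m}7\left(\frac1p+\frac1l\right)^2
 \le\frac{14}{100}+\frac{14m}{l^2}.
\]
Two entries coincide with probability at most $6/l$. When the entries are
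distinct, no prime above $m$ causes a violation. For large $m$, at least half
of the $l^4$ choices are therefore admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost-all}]
By increasing $C$, we may assume that $k$ is large. Choose $P$ uniformly,
condition on its endpoints, and translate them to $0$ and $b$, where
$b\ge k-1$. The other points form a uniform $(k-2)$-element subset of
$[b-1]$. Generate this subset as the first $k-2$ distinct values in a sequence
of independent uniform samples. It then contains the first $k-2$ samples.

Divide these samples into $\lfloor(k-2)/4\rfloor$ disjoint blocks of four. By
Lemma~\ref{lem:sieve} with $m=\lfloor\eps b\rfloor$, each block anchors the
endpoint $0$ with probability at least an absolute constant $c_1>0$. The
blocks are independent, and the same argument applies to the endpoint $b$.
Both endpoints are thus anchored with probability at least
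$1-2(1-c_1)^{\lfloor(k-2)/4\rfloor}$. Apply Theorem~\ref{thm:anchored}.
\end{proof}

\section{The Order of Magnitude for Every Pattern}
\subsection{A construction from the dual linear program}
\begin{proposition}[A function with many copies]\label{prop:construction}
There are $q\ge1$ and $f\colon\Zq\to[0,\infty)$ with $\E f\le k$ and
$\Lambda_P(f)\ge2^{-k-2}/H(P)$.
\end{proposition}
\begin{proof}
In this proof, $p$ runs over the primes dividing $\Delta$, and $v$ runs over
these primes and $\infty$. Distributions $w^v$ have equal marginals exactly
when
\[
 \sum_v\sum_{i<j}w^v_{ij}(t_{i,v}+t_{j,v})=0
\]
for all real arrays $(t_{i,v})$ satisfying $\sum_vt_{i,v}=0$ for each $i$.
Linear programming duality, with these arrays as multipliers, gives positive
numbers $\tau_{i,v}=e^{t_{i,v}}$ such that
\begin{equation}\label{eq:dual}
 \prod_v\tau_{i,v}=1\ \text{ for each }i,
 \qquad
 \prod_v\delta_v=H(P),
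 \qquad
 \delta_v=\max_{i<j}|r_i-r_j|_v\,\tau_{i,v}\tau_{j,v}.
\end{equation}

Write $\ell_i(x,d)=x+r_id$. For each $v$, let $X$ and $Y$ be two of these
forms whose indices attain $\delta_v$, and denote their multipliers at $v$ by
$\tau_X$ and $\tau_Y$. Cramer's rule and the maximality of $\delta_v$ give
\begin{equation}\label{eq:cramer}
 \ell_i=\alpha_iX+\beta_iY,
 \qquad
 |\alpha_i|_v\,\tau_{i,v}\le\tau_X,
 \qquad
 |\beta_i|_v\,\tau_{i,v}\le\tau_Y.
\end{equation}

\smallskip\noindent\emph{One prime.}
We may multiply all the $\tau_{i,p}$ by a common factor and divide all the
$\tau_{i,\infty}$ by that factor, without affecting \eqref{eq:dual} or
\eqref{eq:cramer}. At $p$, we can thus assume that $\tau_X$ is an arbitrarily
large power of $p$. Choose $\pi,\pi'\in\Q_p$ and $s_p\in(1/p,1]$ with
\[
 |\pi|_p=1/\tau_X,\qquad s_p|\pi'|_p=1/\tau_Y.
\]
For a nonempty set $S_p\subset\{0,\ldots,p-1\}$, define
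\[
 G_p=\{(x,d)\in\Q_p^2:X\in\pi\Z_p,\ Y\in\pi'(S_p+p\Z_p)\},
 \qquad y_p=\frac{|S_p|}{ps_p}.
\]
If the common factor is large enough, then $G_p\subset\Z_p^2$. A change of
variables shows that $G_p$ has measure $y_p/\delta_p$.

Let $I_p=\{i:|\beta_i\pi'|_p>|\alpha_i\pi|_p\}$. If $i\notin I_p$, then
$\ell_i(G_p)\subset\alpha_i\pi\Z_p$, which has measure at most
$1/\tau_{i,p}$ by \eqref{eq:cramer}. If $i\in I_p$, then
$\ell_i(G_p)\subset\beta_i\pi'(S_p+p\Z_p)$, which has measure at most
$y_p/\tau_{i,p}$.

\smallskip\noindent\emph{Choosing the sizes.}
We would like every $y_p$ to equal $1$, but $ps_p$ need not be an integer.
Consider instead the real vectors $(\log z_p)_p$ satisfying
\[
 1\le ps_pz_p\le p\ \text{ for each }p,
 \qquad
 \prod_pz_p=1,
 \qquad
 \prod_{p:\,i\in I_p}z_p=1\ \text{ for each }i.
\]
They form a polytope, cut out of a box by $k+1$ linear equations, and it
contains the zero vector. At a vertex, all but at most $k+1$ of the numbers
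$ps_pz_p$ equal $1$ or $p$. Take such a vertex and set
$|S_p|=\lfloor ps_pz_p\rfloor$. Then $z_p/2\le y_p\le z_p$ for every $p$, and
$y_p=z_p$ with at most $k+1$ exceptions.

It follows that $G=\prod_pG_p\subset\Z_\Delta^2$ has measure at least
$2^{-k-1}\prod_p\delta_p^{-1}$, while $V_i=\ell_i(G)$ has measure at most
$\prod_p\tau_{i,p}^{-1}=\tau_{i,\infty}$. The sets $V_i$ are compact and
open, so they are unions of residue classes modulo some power $q$ of
$\Delta$.

\smallskip\noindent\emph{The real lengths.}
Put $h_i=1/\tau_{i,\infty}$. By \eqref{eq:cramer} at $\infty$, the region
$\tau_X|X|+\tau_Y|Y|\le1/2$ lies in every strip $|\ell_i|\le h_i/2$. Its area
is $1/(2\delta_\infty)$, so $W_P(h_1,\ldots,h_k)\ge1/(2\delta_\infty)$.

Finally, let $f=\sum_ih_i\mathbf 1_{V_i}$. Then $\E f\le k$. For
$(\xi,\eta)\in G$ we have $f(\xi+r_i\eta)\ge h_i$ for every $i$. Hence
\[
 \Lambda_P(f)\ge2^{-k-1}\prod_p\delta_p^{-1}\cdot\frac1{2\delta_\infty}
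 =\frac{2^{-k-2}}{H(P)}.
 \qedhere
\]
\end{proof}

\subsection{The matching upper bound}
\begin{proof}[Proof of Theorem~\ref{thm:height}]
The functional $\Lambda_P$ is homogeneous of degree $2$. The lower bound
therefore follows from Proposition~\ref{prop:construction} and
Theorem~\ref{thm:formula}.

For the upper bound, take a weight system attaining \eqref{eq:height}, with
marginals $\theta_i$. Keeping only two strips gives
$W_P(h_1,\ldots,h_k)\le h_ih_j/|r_i-r_j|$. The geometric mean of these bounds
with weights $w^\infty$ is
\[
 W_P(h_1,\ldots,h_k)
 \le\prod_{i<j}|r_i-r_j|^{-w^\infty_{ij}}\cdot\prod_ih_i^{\theta_i}.
\]
Substitute $h_i=f(\xi+r_i\eta)$, where $\E f=1$, and apply
Lemma~\ref{lem:holder}. The factors belonging to primes that do not divide
$q$ are at least $1$, so they may be inserted. We obtain
$\Lambda_P(f)\le1/H(P)$, and Theorem~\ref{thm:formula} applies.
\end{proof}

\subsection{Four-point patterns}
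\begin{proof}[Proof of Corollary~\ref{cor:four}]
It suffices to show that $H(P)=R^{1/2}$. The six pairs form three perfect
matchings, with associated products
\[
 \Pi_1=(r_3-r_1)(r_4-r_2),\quad
 \Pi_2=(r_2-r_1)(r_4-r_3),\quad
 \Pi_3=(r_4-r_1)(r_3-r_2).
\]
These are positive and satisfy $\Pi_1=\Pi_2+\Pi_3$. Therefore
\[
 \prod_v\max_m|\Pi_m|_v=\frac{\Pi_1}{\gcd(\Pi_1,\Pi_2)}=R.
\]

In any weight system,
$w^v_{12}-w^v_{34}=(\theta_1+\theta_2-\theta_3-\theta_4)/2$ is independent of
$v$, and likewise for the other matchings. Let $c^v_m$ be the smaller of the
two weights on the $m$th matching, and subtract it from both. The remaining
weights are independent of $v$, so they contribute $1$ to \eqref{eq:height}
by the product formula. The sum $c=\sum_mc^v_m$ is also independent of $v$,
and $c\le1/2$. The value of the weight system is thus
\[
 \prod_v\prod_m|\Pi_m|_v^{\,c^v_m}\le R^c\le R^{1/2}.
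\]
Equality holds if, at each $v$, we give weight $1/2$ to both pairs of a
matching that maximizes $|\Pi_m|_v$.
\end{proof}

\end{document}
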